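# Two-orbital Mott insulators: When is the ferromagnet exact?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that orbital superexchange can make a Mott insulator a saturated ferromagnet, in any dimension and with all interactions finite. The setting is the two-orbital model proposed for TDAE-C₆₀, with one electron per site on a bipartite lattice. For its superexchange Hamiltonian we extend full polarization from the single point $J_0=J_2=0$ to the region $J_0+2J_2<J_1$, whose boundary is sharp at $J_2=0$. For the electron Hamiltonian itself we show that every ground state has maximal spin when the Hund splitting is large and the hopping is small. Neither condition depends on the size of the system.

PACS numbers: 71.10.Fd, 75.10.Jm, 75.10.Lp

TDAE-C₆₀ becomes ferromagnetic near 16 K [1], yet it contains only light elements and does not conduct like a metal. Building on a proposal of Seshadri *et al.* [2], Auerbach and Arovas [3] described it as a Mott insulator with two degenerate orbitals per molecule. An electron visiting an occupied neighbor pays least when the two form a triplet, so superexchange can align the spins while it staggers the orbitals. The mechanism goes back to Roth and to Kugel and Khomskii [4].

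The proofs known to us concern limiting cases. Ref. [3] stops at second order in the hopping, forbids the singlet intermediate states, and proves full polarization at the resulting point. Itoh's exact ferromagnets [5] need a spin coupling that is ferromagnetic in every orbital state, which in this model selects the same point. The theorems of Kubo, of Kusakabe and Aoki, and of Shen [6] treat electrons on a chain in a strong-coupling limit. Li, Lieb and Wu [7] reach two and three dimensions, with infinite intraorbital repulsion and each orbital hopping along one axis. Elsewhere the evidence is numerical or approximate [8]. Rigorous ferromagnetic insulators with finite repulsion do arise from other mechanisms, namely nearly flat bands and direct exchange [9]. There the polarized ground state is a Slater determinant, whereas here it is strongly correlated.

This Letter proves two results. First, the superexchange Hamiltonian is fully polarized in an explicit open region that is the same for all bipartite lattices. Second, the underlying electron model is a fully polarized Mott insulator in an open region of finite parameters, with no truncation of the hopping expansion. The second result is the main one. Its difficulty is that spin waves are gapless, so an error per site of any fixed order in the hopping could spoil saturation. We therefore bound every error by a small multiple of the spin misalignment itself.

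*The Hopping Model:* Let $\Lambda$ be a connected bipartite graph with $L\ge2$ sites and coordination number at most $z$, where $z\ge2$. We write $b=xy$ for a bond and $d$ for graph distance. Electrons carry spin $\sigma$ and an orbital label, or isospin, $l=\pm$. The Hamiltonian is

$$
\mathcal H=\sum_b h_b+\sum_x w_x,\qquad h_b=-t_b\sum_{l,\sigma}\big(c^\dagger_{xl\sigma}c_{yl\sigma}+{\rm H.c.}\big),\tag{1}
$$

with $0<\theta t\le t_b\le t$. Weakly coupled chains correspond to small $\theta$.

The interaction $w_x$ commutes with the occupation $n_x$ and the spin $\mathbf S_x$, and vanishes for $n_x\le1$. As in Ref. [3], two electrons have energy $\bar u_1>0$ in the spin triplet, $\bar u_0>0$ in the singlet with $I^3=0$, and $\bar u_2>0$ in the singlets with $I^3=\pm1$. For $n_x=3,4$ we assume only $w_x\ge(n_x-1)\bar u_1$. This holds for a two-body interaction whose lowest pair energy is $\bar u_1$.

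*Superexchange Hamiltonian.* On a bond with one electron per site, let $P_b$ project on the spin singlet and $Q_b$ on the isospin singlet. For $a=1,2,3$, let $R^a_b$ project on the isospin triplet with $I^a_x+I^a_y=0$. Then $Q_b+R^1_b+R^2_b+R^3_b=1$. With $J_M=2t^2/\bar u_M$ and $g_b=t_b^2/t^2$, the second-order Hamiltonian of Ref. [3] reads

$$
\tilde{\mathcal H}=-2\sum_b g_b\Big[J_1(1-P_b)Q_b+J_0P_bR_b^3+J_2P_b(R^1_b+R^2_b)\Big].\tag{2}
$$

Let $e_0$ be the largest eigenvalue of $\sum_b g_bQ_b$. The best fully polarized states have energy $-2J_1e_0$. Their isospin part is a ground state of the Heisenberg antiferromagnet.

*Ferromagnetic Region –* **Theorem 1.** If $\kappa\equiv J_1-J_0-2J_2\ge0$, then

$$
\tilde{\mathcal H}\ \ge\ -2J_1e_0+\frac\kappa2\sum_b g_bP_b .\tag{3}
$$

For $\kappa>0$ the ground states are therefore exactly the products of a fully polarized spin state and a Heisenberg isospin ground state.

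To prove this we show that

$$
\sum_b g_b\big[(1-P_b)Q_b+P_bO_b\big]\le e_0\qquad\text{for }O=Q,\ R^1,\ R^2,\ R^3 .\tag{4}
$$

The case $O=Q$ is the definition of $e_0$. For $O=R^3$, make Marshall's rotation [10] of the isospins on one sublattice by $\pi$ about axis 3. Then

$$Q_b=\tfrac12(\mathsf A_b+\mathsf F_b),\qquad R_b^3=\tfrac12(\mathsf A_b-\mathsf F_b),$$

where $\mathsf A_b$ projects on antiparallel isospins, and $\mathsf F_b$ exchanges an antiparallel pair and annihilates a parallel one. The bracket in (4) becomes $\frac12(\mathsf A_b+\mathsf F_bT_b)$, where $T_b=1-2P_b$ transposes the two spins.

Regard a state as a function $\psi(\tau)$ of the isospin configuration, with values in spin space, and put $\rho(\tau)=\|\psi(\tau)\|$. Since $T_b$ is unitary,

$$
\langle\psi,(\mathsf A_b+\mathsf F_bT_b)\psi\rangle\le\langle\rho,(\mathsf A_b+\mathsf F_b)\rho\rangle=2\langle\rho,Q_b\rho\rangle .
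$$

This is a discrete form of Kato's diamagnetic inequality. Summing over bonds gives (4) for $R^3$. Global isospin rotations leave every $Q_b$ fixed, so they give (4) for $R^1$ and $R^2$.

Now add the four inequalities with weights $\kappa/4$, $J_2+\kappa/4$, $J_2+\kappa/4$ and $J_0+\kappa/4$. The weights sum to $J_1$, and the result is (3). When $\kappa>0$, a ground state is annihilated by every $P_b$. Since $\Lambda$ is connected, its spin is $L/2$. ∎

*Bounds on the Phase Diagram.* Let $\phi(\tau)$ be a Heisenberg ground state in the rotated basis, and lock each spin to its isospin by taking $\psi(\tau)=\phi(\tau)|\sigma=\tau\rangle$. In this state $P_bR_b^{1}$ and $P_bR_b^{2}$ vanish. The operators $(1-P_b)Q_b$ and $P_bR_b^3$ both have expectation $\frac12\langle Q_b\rangle_\phi$. The energy is thus $-(J_1+J_0)e_0$. Locking along axis 1 instead gives $-(J_1+J_2)e_0$.

Saturation therefore requires $\max(J_0,J_2)\le J_1$, which is the classical region of Ref. [3]. At $J_2=0$ this bound meets Theorem 1, so the transition lies exactly at $J_0=J_1$ on every connected bipartite graph.

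On a long uniform ring the Bethe *Ansatz* energies [11] give more. Sutherland's SU(4) singlet has weight $\xi=\pi/8+\frac34\ln2$ on the six antisymmetric states of a bond, shared equally. Its energy per bond under (2) is $-\xi(3J_1+J_0+2J_2)/3$, compared with $-2J_1\ln2$ for the ferromagnet. Saturation thus holds for $(J_0+2J_2)/J_1<1$ and fails above $1.56$. The classical region extends to the value 3.

*Ferromagnetism at Finite Hopping –* We return to (1). From here on, $c$ and $C$ denote positive constants that depend only on $z$, and $C$ may change from line to line. Let $\mathcal E(N)$ be the lowest energy with $N$ electrons.

**Theorem 2.** There is a $c>0$ such that, if

$$
\min(\bar u_0,\bar u_2)\ge(4z+1)\,\bar u_1,\qquad t\le c\,\theta^2\,\bar u_1,\tag{5}
$$

then every ground state of $\mathcal H$ with $L$ electrons has total spin $L/2$. Moreover,

$$
\mathcal E(L+1)+\mathcal E(L-1)-2\mathcal E(L)\ge\bar u_1-Ct .\tag{6}
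$$

The ground states with all spins up are then those of the half-filled one-band Hubbard model with repulsion $\bar u_1$, isospin playing the role of spin. For equal sublattices Lieb's theorem [12] says that this state is unique, so $\mathcal H$ has a single ground multiplet. The gap (6) adapts Grover's recent one-band result [13]. The new assertion is saturation.

The proof has five steps. The first two bound charge fluctuations relative to the spin misalignment. The third detaches the spins from the moving electrons. The fourth finds the energy cost of a singlet bond, and the fifth shows that this cost exceeds all errors.

*Spin Defects.* Fix $0<\mu<\bar u_1$ and work on the whole Fock space with

$$
K=\sum_bh_b+\sum_xv_x,\qquad v_x=w_x-\mu(n_x-1).
$$

Call a site *charged* if $n_x\ne1$, and let $\chi_x$ be the corresponding projector. Put $u=\min(\mu,\bar u_1-\mu)$. Then $v_x\ge u\chi_x$, and $v_x=0$ when $n_x=1$. We take $\epsilon=t/u$ small, depending only on $z$. Let $\Psi$ be a normalized ground state of $K$ with definite electron number and energy $E$.

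Let $K_A$ be $K$ without the hopping terms that touch a set of sites $A$. Then

$$
K_A\ge E+\sum_{x\in A}v_x .\tag{7}
$$

Indeed, a ground state on $\Lambda\setminus A$, completed by one electron on each site of $A$, is a trial state for $K$ with the same energy.

We describe $n$ electrons on site $x$ by an antisymmetric tensor with *slots* $(x,1),\dots,(x,n)$, each holding an isospin and a spin. For a set of sites $B$, let $\Delta_B$ project on the states in which the $N_B$ electrons on $B$ have total spin less than $N_B/2$. Thus $1-\Delta_B$ symmetrizes the spins on $B$, and $\Delta_B$ increases with $B$. It commutes with all $n_x$ and $v_x$, and with $h_b$ unless exactly one end of $b$ lies in $B$. We abbreviate $\Delta_{\{x,y\}}$ to $\Delta_{xy}$, allowing $x=y$.

The sum of the spin-singlet projectors over all pairs of electrons on $B$ equals $\frac12[\frac{N_B}2(\frac{N_B}2+1)-\mathbf S_B^2]$, which is at least $\Delta_B$. There are at most $8|B|^2$ pairs of slots, and each singlet projector is bounded by some $\Delta_{xy}$. Hence

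$$
\|\Delta_B\phi\|\le3|B|\max_{x,y\in B}\|\Delta_{xy}\phi\| .\tag{8}
$$

We measure the misalignment near a site $o$ by the seminorm

$$
\|\phi\|_o=\max_{x,y}\ z^{-\max\{d(o,x),\,d(o,y)\}}\,\|\Delta_{xy}\phi\| .\tag{9}
$$

Below, $\|\cdot\|_*$ denotes either the Hilbert norm or any of these seminorms. Projectors on occupation numbers do not increase it. We claim also that

$$
\|h_b\phi\|_*\le Ct\|\phi\|_*,\qquad \|e^{-s(K_A-E)}\phi\|_*\le e^{-u|A|s/2}\|\phi\|_* ,\tag{10}
$$

the second whenever $A\neq\emptyset$ and all sites of $A$ are charged in $\phi$.

For the Hilbert norm the first bound is immediate and the second follows from (7). Consider the first bound for (9). If $h_b$ does not commute with $\Delta_{xy}$, then $B=b\cup\{x,y\}$ has at most three sites and $\Delta_{xy}h_b=\Delta_{xy}h_b\Delta_B$. Apply (8). Passing from $x,y$ to another pair in $B$ costs at most a factor $z$ in the weight.

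For the second bound put $\phi(s)=e^{-s(K_A-E)}\phi$ and $K''=K_{A\cup\{x,y\}}-E$. The operator $K''$ commutes with $\Delta_{xy}$ and is at least $u|A|$ on states charged on $A$. Duhamel's formula gives

$$
\Delta_{xy}\phi(s)=e^{-sK''}\Delta_{xy}\phi-\sum_b\int_0^s ds'\,e^{-(s-s')K''}\Delta_{xy}h_b\,\phi(s'),
$$

where the sum has at most $2z$ terms. Multiplying by the weight and maximizing over $x,y$, we get

$$
e^{u|A|s}\|\phi(s)\|_o\le\|\phi\|_o+Ct\int_0^sds'\,e^{u|A|s'}\|\phi(s')\|_o .
$$

Gronwall's inequality gives (10) once $Ct\le u/2$.

The eigenvalue equation implies $(K_{\{x\}}-E)\chi_x\Psi=-\chi_x\sum_{b\ni x}h_b\Psi$. Writing the inverse as a time integral and using (10), we obtain

$$
\|\chi_x\Psi\|_*\le C\epsilon\|\Psi\|_* .\tag{11}
$$

*Charge Clusters.* We now regroup imaginary-time histories by their charge lines, as Grover does for the partition function [13] (see also Ref. [14]). We need the regrouping for a ground-state vector and in the seminorms (9).

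Expand $\Psi=e^{-\beta(K-E)}\Psi$ in powers of the hopping and insert projectors on occupation numbers. In finite volume the series converges absolutely. Each term has a history of occupations on $-\beta\le s\le0$.

A *segment* is a maximal time interval on which one site has a constant occupation different from 1. A hop adjoins at most four segments, and at least one at each end of its bond. A *cluster* is a connected component of segments and hops. A *family* $\gamma$ is a set of clusters that all reach $s=0$. The sites at which they do so form its terminal set $A_0$. We call $\gamma$ *closed* if none of its clusters reaches $s=-\beta$.

Let $\Psi_\gamma$ be the sum of all terms whose history has the members of $\gamma$ among its clusters. The only restriction on the other hops is that they avoid the segments of $\gamma$. Between consecutive hops of $\gamma$ they therefore sum to $e^{-\delta s(K_A-E)}$, where $A\ne\emptyset$ is the set of sites then lying on those segments. Before $\gamma$ begins, they sum to a propagator that leaves $\Psi$ unchanged. If $\gamma$ has $m$ hops and total segment length $\lambda$, then (10) gives

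$$
\|\Psi_\gamma\|_*\le(Ct)^m e^{-u\lambda/2}\|\Psi\|_* .
$$

To integrate over families with given $A_0$ and $m$, choose in each a spanning forest rooted at the terminal points. Every hop is reached from its parent along one segment. There are at most $C$ choices for its bond, direction, occupations and outgoing forest segments, and at most $C$ choices at each root. The lengths of the forest segments determine the hop times with unit Jacobian. Each length contributes at most $\int_0^\infty e^{-us/4}ds=4/u$. Thus

$$
\int_{A_0,m}d\gamma\ \|\Psi_\gamma\|_*\le C^{|A_0|}(C\epsilon)^m\|\Psi\|_* .\tag{12}
$$

We used only half of the exponential decay. A family that is not closed has $\lambda\ge\beta$ and so carries an extra factor $e^{-u\beta/4}$. At fixed $\Lambda$, the total contribution of such families vanishes as $\beta\to\infty$.

Now group the terms by the family of all clusters reaching $s=0$. Each group is an occupation projector applied to $\Psi_\gamma$. A closed family has zero net charge, so $\Psi$ has exactly $L$ electrons. This holds for every $\mu$ between $Ct$ and $\bar u_1-Ct$, and the two end values give (6). It also shows that the ground states of $K$ are those of $\mathcal H$ with $L$ electrons. From now on $\mu=u=\bar u_1/2$.

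*Home Sites.* For each configuration $X=(n_x)$ of $L$ electrons we assign every slot a distinct *home* site. The home of $(x,1)$ is $x$. The remaining slots are paired with the empty sites by the matching $M(X)$ of least total distance. Ties are broken by a fixed, generic, arbitrarily small perturbation of the slot–site distances. Every subset of $M(X)$ is then the unique optimal matching of its own members.

Suppose a hop along a directed bond $b$ takes $X$ to $X'$. Let $\Omega$ be the smallest set of sites that contains $b$ and contains either both ends or neither end of each pair in $M(X)$ and $M(X')$. In both configurations, the homes of the electrons on $\Omega$ are exactly the sites of $\Omega$. Outside $\Omega$ the two matchings coincide, by uniqueness.

Let $r=\max_{y\in\Omega}d(y,b)$, and let $1_{b,r}$ project on the configurations $X$ that allow the hop and have this value of $r$. Large rearrangements are rare in the following sense. For $r\ge1$,

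$$
\|1_{b,r}\Psi\|_*\le(C\epsilon)^{\nu(r)}\|\Psi\|_*,\qquad \nu(r)=\max\{1,(r-1)/3\}.\tag{13}
$$

To see this, take a history ending at $X$. Enlarge $\Omega$ to the smallest set $\Gamma$ that respects both matchings in the same way and also contains all or none of the terminal sites of each cluster. Let $\gamma$ consist of the clusters ending in $\Gamma$.

Once the members of $\gamma$ are known to be clusters of the history, whether this construction returns $\gamma$ depends only on $X$ and $\gamma$. Hence $1_{b,r}\Psi$ is an integral of vectors $\Psi_\gamma$, each multiplied by an occupation projector. Letting $\beta\to\infty$, we need only consider closed families.

Let such a family have $m$ hops. Since $r\ge1$, some site of $\Gamma$ is charged in $X$, and so $m\ge1$. Applied to the uniform configuration $n_x\equiv1$, these hops produce $X$ on $\Gamma$ and single occupancy elsewhere. Following the electrons gives an assignment of slots to sites of total distance at most $m$. By the triangle inequality, we may swap assignments until each $(x,1)$ is assigned to $x$, without increasing that distance.

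The pairs of $M(X)$ in $\Gamma$ therefore have total length at most $m$. Those of $M(X')$ have total length at most $m+1$, since one more hop produces $X'$. The bond $b$, the bonds of the hops, and shortest paths for these pairs form a connected subgraph that contains $\Gamma$ and has at most $3m+2$ bonds.

It follows that $r\le3m+1$ and $|A_0|\le3m+3$. The number of connected subgraphs of given size through $b$ grows at most exponentially, so there are at most $C^m$ possible sets $A_0$. Summing (12) over these sets and over $m\ge\nu(r)$ proves (13).

Labelling each spin by its home instead of its slot defines an isometry

$$
\Psi\mapsto\hat\Psi\in\mathcal O\otimes(\mathbb C^2)^{\otimes\Lambda},
$$

which commutes with spin rotations. Here $\mathcal O$ is the product over sites of $\bigoplus_{n\le4}(\mathbb C^2)^{\otimes n}$, and holds the occupations and isospins. Let $P_{xy}$ now denote the singlet projector of the spins with homes $x$ and $y$, and put $a_b=\|P_b\hat\Psi\|$. Our goal is to show that all $a_b$ vanish.

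These numbers control the seminorms:

$$
\sum_o\|\Psi\|_o^2\le C\sum_ba_b^2 .\tag{14}
$$

Indeed, when $x\ne y$ are both singly occupied, $\Delta_{xy}$ becomes $P_{xy}$. When $x=y$ is singly occupied, it vanishes. By (11), all other configurations contribute at most $C\epsilon\|\Psi\|_o\le\frac12\|\Psi\|_o$ to (9).

If $x$ and $y$ lie within distance $j$ of $o$, their transposition is a product of at most $4j$ bond transpositions in that ball. Telescoping the product bounds $\|P_{xy}\hat\Psi\|$ by $4j$ times the largest $a_b$ in the ball. Therefore

$$
\|\Psi\|_o^2\le64\sum_{j\ge1}j^2z^{-2j}\sum_{b\subset{\rm ball}(o,j)}a_b^2 .
$$

A bond lies in at most $z^{j+1}$ balls of radius $j$, and (14) follows.

*Cost of a Missing Bond.* Call a site *regular* if its isospin tensor is antisymmetric, with projector $G_x$, and put $G_b=G_xG_y$. On electron states $G_x=1-\Delta_{xx}$. The regular sites are thus the empty ones, the singly occupied ones, and those holding a triplet pair.

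The regular states of $\mathcal O$ form the Fock space of spinless fermions $f_{x\pm}$. On $\mathcal O$ define

$$
K^0=\sum_bk_b+u\sum_x(n_x-1)^2G_x,\qquad k_b=-t_b\sum_l\big(f^\dagger_{xl}f_{yl}+{\rm H.c.}\big),
$$

with $k_b=0$ unless both ends are regular. When all sites are regular, $K^0$ is the Hubbard model obtained by restricting $K$ to up spins. Let $E_D$ be the lowest energy of this Hubbard model, over all particle numbers, when a set $D$ of bonds is deleted. In particular $E\le E_\emptyset$.

Irregular sites act as inert vacancies, and any fermion signs they cause are absorbed by $f_{xl}\to\pm f_{xl}$. The argument for (7) shows that they cannot lower the energy. So $K^0$ with $D$ deleted is at least $E_D$ on all of $\mathcal O$.

We claim that

$$
E_D\ge E_\emptyset+\sum_{b\in D}\Big(\frac{t_b^2}{\bar u_1}-Ct\epsilon^2\Big).\tag{15}
$$

Restore the bonds one at a time. Let $K'$ be the current Hubbard Hamiltonian, with lowest energy $E'$, and let $b=xy$ be the next bond.

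First, $K'$ has a ground state $\Phi$ with $\langle\mathbf I_x\cdot\mathbf I_y\rangle\le0$. This is the sign rule of Shen, Qiu and Tian, based on Lieb's spin reflection [12]. We recall the argument, since our graph may be disconnected. Set $f_{x+}=p_x$ and $f_{x-}=\eta_xq_x^\dagger$, with $\eta_x=\pm1$ on the two sublattices. Then

$$
K'=K_p+K_q-2u\sum_{x'}n^p_{x'}n^q_{x'},\qquad I_x^+I_y^-=-(p_x^\dagger p_y)(q_x^\dagger q_y),
$$

where $K_p$ and $K_q$ are copies of one real operator. Expanding ${\rm Tr}\,I_x^+I_y^-e^{-\beta K'}$ in the coupling between the copies gives minus a sum of integrals of squares. Isospin symmetry and the limit $\beta\to\infty$ give the required $\Phi$.

The Hilbert-norm bound (11) holds for $\Phi$, with the same proof. Let $\Pi$ project on $n_x=n_y=1$, and put $Y=k_b\Pi$. Then

$$
[K',Y]=\bar u_1Y+Z,\qquad k_bY=Y^\dagger Y=t_b^2(\Pi-4\,\mathbf I_x\cdot\mathbf I_y),\qquad Y^\dagger k_bY=0 .
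$$

Here $Z$ is the sum of $[k_{b'},Y]$ over the bonds $b'$ of $K'$ adjacent to $b$, so $\|Z\|\le Ct^2$. Each of its terms changes the occupation at the far end of $b'$. By (11), $|\langle Z\rangle|\le Ct^2\epsilon$.

Since $\langle[K',Y]\rangle=0$, we get $|\langle Y\rangle|\le Ct\epsilon^2$. The identity $k_b=Y+Y^\dagger+(1-\Pi)k_b(1-\Pi)$ and (11) then give $|\langle k_b\rangle|\le Ct\epsilon^2$.

The trial vector $\Phi'=\Phi-Y\Phi/\bar u_1$ has squared norm $1+O(\epsilon^2)$, and

$$
\langle\Phi',(K'+k_b-E')\Phi'\rangle=\langle k_b\rangle-\frac{\langle Y^\dagger Y\rangle}{\bar u_1}+\frac{\langle Y^\dagger Z\rangle}{\bar u_1^2}\le-\frac{t_b^2}{\bar u_1}+Ct\epsilon^2 .
$$

This proves (15).

Now consider, on $\mathcal O\otimes(\mathbb C^2)^{\otimes\Lambda}$, the operator

$$
\hat K=K^0-\frac1z\sum_bP_bk_b .
$$

By König's theorem, the bonds of a bipartite graph split into $z$ classes, each made of disjoint bonds. The operator $\hat K$ is the average over classes of $K^0-\sum_{b\in{\rm class}}P_bk_b$. Within a class the $P_b$ commute. On their joint eigenspaces this operator is $K^0$ with the singlet bonds deleted. Hence (15) yields

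$$
\hat K\ge E_\emptyset+\frac1z\sum_b\Big(\frac{t_b^2}{\bar u_1}-Ct\epsilon^2\Big)P_b .\tag{16}
$$

*Energy Comparison.* Put $h_b'=h_b-G_bh_bG_b$. On regular sites $v_x=u(n_x-1)^2$, so

$$
E=\langle\hat K\rangle_{\hat\Psi}+\mathcal I+\sum_b\mathcal J_b,\tag{17}
$$

where

$$
\mathcal I=\sum_x\langle v_x(1-G_x)\rangle_\Psi+\sum_b\langle h_b'\rangle_\Psi,\qquad
\mathcal J_b=\langle G_bh_bG_b\rangle_\Psi-\langle k_b(1-P_b/z)\rangle_{\hat\Psi}.
$$

In each estimate below, $o$ is an end of $b$.

(i) *Irregular sites.* The subspace $\Delta_b=0$ is invariant under $h_b$, and $G_b=1$ on it. Thus $h_b'=\Delta_bh_b'\Delta_b$. Let $\Pi_b$ project on single occupancy of all sites within distance one of $b$. Since $\Pi_bh_b'\Pi_b=0$,

$$
\langle h_b'\rangle=2\,{\rm Re}\langle h_b'\Pi_b\rangle+\langle(1-\Pi_b)h_b'(1-\Pi_b)\rangle .
$$

By (11), the last term has modulus at most $Ct\|\Delta_b(1-\Pi_b)\Psi\|^2\le Ct\epsilon^2\|\Psi\|_o^2$.

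On a singly occupied bond $h_b$ has norm $2t_b$, so $\|h_b'\Pi_b\Psi\|\le2t_ba_b$. In the vector $h_b'\Pi_b\Psi$, one end of $b$ holds a singlet pair and the other end is its only empty neighbor. Let $\Theta_b$ project on such states, and put $u'=\min(\bar u_0,\bar u_2)-u$. Then

$$
2|\langle h_b'\Pi_b\rangle|\le u'\langle\Theta_b\rangle+\frac{4t_b^2}{u'}a_b^2 .
$$

A given singlet pair is counted by at most one $\Theta_b$, so $u'\sum_b\Theta_b\le\sum_xv_x(1-G_x)$. With (14),

$$
\mathcal I\ge-\sum_b\Big(\frac{4t_b^2}{u'}+Ct\epsilon^2\Big)a_b^2 .\tag{18}
$$

(ii) *Regular hops.* Between regular states, $h_b$ moves an electron with the same amplitude and sign as $k_b$, and carries its spin along. The spins on a regular site are symmetric, so we may let the spin leave from the last slot and arrive in a new last slot. In terms of homes, a hop $X\to X'$ therefore acts as $k_b$ times a permutation $V_X$ of the spins with homes in $\Omega$. Writing $\hat\Psi_X$ for the component with occupations $X$, we have

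$$
\mathcal J_b=\sum_{X\to X'}\big\langle\hat\Psi_{X'},\,k_b\,(V_X-1+P_b/z)\,\hat\Psi_X\big\rangle ,
$$

where both directions of $b$ are included.

Terms with $r=0$ vanish. In that case $\Omega=b$ holds two electrons, and the hop connects the occupations $(1,1)$ with $(2,0)$ or $(0,2)$. Each electron keeps its home, so $V_X=1$. On the doubly occupied regular site the two spins form a triplet, which $P_b$ annihilates.

For $r\ge1$, both $V_X-1+P_b/z$ and its adjoint annihilate states that are symmetric in the spins of $\Omega$. The term is therefore bounded by $Ct\|\Delta_\Omega\Psi_{X'}\|\,\|\Delta_\Omega\Psi_X\|$.

Replace $\Omega$ by the ball $B$ of radius $r+1$ about $o$, which contains it. By (8), $\|\Delta_B\phi\|\le3z^{2r+3}\|\phi\|_o$. Sum over $X$ with the Schwarz inequality. The reverse hop has the same $\Omega$, so (13) applies to both factors:

$$
|\mathcal J_b|\le Ct\sum_{r\ge1}z^{4r}(C\epsilon)^{2\nu(r)}\|\Psi\|_o^2\le Ct\epsilon^2\|\Psi\|_o^2 .\tag{19}
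$$

Finally, insert (16), (18) and (19) into (17) and use (14). Condition (5) gives $u'\ge(4z+\frac12)\bar u_1$, so

$$
0\ \ge\ E-E_\emptyset\ \ge\ \sum_b\Big[\frac{t_b^2}{z(8z+1)\,\bar u_1}-Ct\epsilon^2\Big]a_b^2 .\tag{20}
$$

Here $t_b\ge\theta t$ and $\epsilon=2t/\bar u_1$. Every bracket is therefore positive when $c$ in (5) is small enough, and all $a_b$ vanish. The vector $\hat\Psi$ is then symmetric in all $L$ spins, so $\Psi$ has total spin $L/2$. ∎

*Notes on applications:*

(a) For the usual Kanamori interaction with intraorbital repulsion $U$ and Hund coupling $J_H<U/3$, one has $\bar u_1=U-3J_H$, $\bar u_2=U-J_H$ and $\bar u_0=U+J_H$. Theorem 1 applies for $J_H/U>\sqrt5-2\approx0.236$. Theorem 2 applies at small hopping for $J_H/U\ge2z/(6z+1)$.

(b) Results on antiferromagnets now transfer to the orbital sector. On the uniform cubic lattice, the Néel order of the spin-½ Heisenberg ground state [15] gives staggered orbital order throughout $J_0+2J_2<J_1$. A recent preprint [16] obtains Néel order for the half-filled Hubbard model on even tori in three or more dimensions, at every sufficiently large fixed repulsion. Granting that result, the electron ferromagnet of Theorem 2 also has orbital long-range order on those lattices, for uniform and sufficiently small hopping.

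(c) The region (5) is smaller than that of Theorem 1, and we have not evaluated $c$. We do not prove a positive Curie temperature. We also assume that all hopping conserves the orbital label, whereas Ref. [3] lets it mix orbitals between chains. We make no claim that TDAE-C₆₀ itself satisfies (5).

In summary, the ferromagnetic point of Auerbach and Arovas lies in a phase that contains the region $J_0+2J_2<J_1$ on every connected bipartite lattice. For large Hund splitting and small hopping, saturation survives all charge fluctuations, uniformly in the volume. The two-orbital Hubbard model with finite interactions is then a ferromagnetic Mott insulator in every dimension.

**References**

[1] P.-M. Allemand *et al.*, Science **253**, 301 (1991).

[2] R. Seshadri *et al.*, Solid State Commun. **85**, 971 (1993).

[3] A. Auerbach and D. P. Arovas, *TDAE-C₆₀: Can a Mott insulator be a ferromagnet?*, arXiv preprint (June 1995); D. P. Arovas and A. Auerbach, Phys. Rev. B **52**, 10114 (1995).

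[4] L. M. Roth, Phys. Rev. **149**, 306 (1966); K. I. Kugel and D. I. Khomskii, Sov. Phys. JETP **37**, 725 (1973).

[5] K. Itoh, arXiv:cond-mat/9902238.

[6] K. Kubo, J. Phys. Soc. Jpn. **51**, 782 (1982); K. Kusakabe and H. Aoki, Physica B **194–196**, 215 (1994); S.-Q. Shen, Phys. Rev. B **57**, 6474 (1998).

[7] Y. Li, E. H. Lieb and C. Wu, Phys. Rev. Lett. **112**, 217201 (2014).

[8] C. Itoi, S. Qin and I. Affleck, arXiv:cond-mat/9910109; T. Momoi and K. Kubo, arXiv:cond-mat/9804096; K. Held and D. Vollhardt, arXiv:cond-mat/9803182; H. Sakamoto, T. Momoi and K. Kubo, arXiv:cond-mat/0104223.

[9] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995); Commun. Math. Phys. **242**, 445 (2003); R. Strack and D. Vollhardt, Phys. Rev. Lett. **72**, 3425 (1994).

[10] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); B. Sutherland, Phys. Rev. B **12**, 3795 (1975).

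[12] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); S.-Q. Shen, Z.-M. Qiu and G.-S. Tian, Phys. Rev. Lett. **72**, 1280 (1994).

[13] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[14] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[15] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[16] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527, Theorem 1.1.
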